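\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ddb}{i\partial\bar{\partial}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}

\title{Kobayashi positive vector bundles that are not Griffiths positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
On every projective surface and for every $k$, we construct a rank two bundle $E$ with a convex Kobayashi positive Finsler metric such that none of $E,S^2E,\dots,S^kE$ is Griffiths semipositive. The proof compares how much curvature convex metrics and Hermitian metrics lose when a globally generated bundle is deformed. We also construct, on every projective surface, an ample rank two bundle that is not Kobayashi semipositive. In higher rank, both results hold on all projective manifolds of dimension at least two.
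\end{abstract}

\section{Introduction}

Throughout, $X$ is a connected projective manifold of dimension $n$, $E$ is a holomorphic vector bundle of rank $r$ on $X$, and $P(E)$ is the bundle of lines in $E$. We compare three notions of positivity. The bundle $E$ is \emph{ample} if $O_{P(E^*)}(1)$ is ample. It is \emph{Griffiths positive} if it has a Hermitian metric whose curvature is positive in the sense of Griffiths. It is \emph{Kobayashi positive} if it has a strongly pseudoconvex Finsler metric with positive Kobayashi curvature. One has
\begin{equation}\label{chain}
\text{Griffiths positive}\ \Longrightarrow\ \text{Kobayashi positive}\ \Longrightarrow\ \text{ample},
\end{equation}
the second implication being due to Feng, Liu and Wan \cite{FLW}. The three notions agree for line bundles, and also over curves \cite{Um,CF}.

Griffiths \cite{Gr} and Kobayashi \cite{Ko} asked whether ampleness implies the first and the second notion, respectively. Both questions were recently answered in the negative. Du and Xie \cite{DX} found an ample rank two bundle on an abelian surface that is not Griffiths semipositive, and \cite{OA} gives ample rank two bundles on $\PP^1\times\PP^1$ that are not Griffiths positive. Liu and Wan \cite{LW} found ample rank two bundles on Hirzebruch surfaces that are not Kobayashi semipositive.

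These results do not decide whether the first implication in (\ref{chain}) can be reversed. This question was taken up by Wu \cite{Wu,Wu3}, and as far as we know it has remained open. A Hermitian metric $h$ on $O_{P(E)}(1)$ and Hermitian metrics $\omega_z$ on the fibers $P(E_z)$ define an inner product on $S^kE^*_z=H^0(P(E_z),O(k))$,
\begin{equation}\label{L2}
H_k(s,s')=\int_{P(E_z)}h^k(s,s')\,\omega_z^{r-1}.
\end{equation}
The main theorem of \cite{Wu} says that if $H_k$ is Griffiths negative for some $k$, then $E$ has a \emph{convex} Kobayashi positive Finsler metric. It is also shown there that every Kobayashi positive bundle satisfies this hypothesis. One would like to replace the convex metric in the conclusion by a Hermitian one, or at least to bound $k$. We show that neither is possible, on any base of dimension at least two.

\begin{theorem}\label{thm1}
Let $X$ be a projective manifold of dimension $n\geq2$, let $r\geq n$ with $(n,r)\neq(3,3)$, and let $k\geq 1$. There is a vector bundle $E$ of rank $r$ on $X$ with the following properties.
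\begin{enumerate}
\item[\textup{(a)}] $E$ has a convex and strongly pseudoconvex Finsler metric with positive Kobayashi curvature.
\item[\textup{(b)}] None of $E,S^2E,\dots,S^kE$ has a Griffiths semipositive Hermitian metric.
\end{enumerate}
\end{theorem}

Thus $E$ satisfies the hypothesis of Wu's theorem, but only with exponents greater than $k$. The proof gives more than (b): for $j\leq k$, no plurisubharmonic Finsler metric on $E^*$ is, fiber by fiber, a root of a polynomial of bidegree $(j,j)$.

The proof rests on a comparison at first order. Let $E_t$ be a deformation of a globally generated bundle $E_0$. We show that convex Finsler metrics lose only $o(t)$ in curvature, because the first order term can be removed along each fiber of the map defined by $O_{P(E_0^*)}(1)$. The function that removes it comes from Hodge theory, and need not be a polynomial on the fibers of $E_0^*$. For the cokernel $E_0$ of $(z_0^4,z_1^4,z_2^4):O_{\PP^2}(-4)\to O_{\PP^2}^3$ and a suitable deformation, we prove that it never is. Polynomial metrics of a fixed degree therefore lose at least $ct$, with $c>0$. Twisting by an amount between the two losses and passing to a finite cover gives the theorem on surfaces.

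The hypothesis of Wu's theorem cannot be weakened to ampleness on any such base either. The next result extends the counterexample of \cite{LW} to $\PP^2$ and to all other projective manifolds of dimension at least two.

\begin{theorem}\label{thm2}
Let $X$ be a projective manifold of dimension $n\geq 2$ and let $r\geq n$. There is an ample vector bundle of rank $r$ on $X$ which has no strongly pseudoconvex Finsler metric with semipositive Kobayashi curvature.
\end{theorem}

\begin{corollary}\label{cor}
For a projective manifold $X$ of positive dimension, the following are equivalent.
\begin{enumerate}
\item[\textup{(1)}] Every Kobayashi positive bundle on $X$ is Griffiths positive.
\item[\textup{(2)}] Every ample bundle on $X$ is Kobayashi positive.
\item[\textup{(3)}] $X$ is a curve.
\end{enumerate}
\end{corollary}

On surfaces, both theorems cover every rank $r\geq2$. Exterior products with ample line bundles then give examples of every rank $r\geq2$ in every dimension $n\geq 2$. On an arbitrary $X$ some restriction on the rank is to be expected, since rank two bundles on $\PP^n$ are conjectured to split for large $n$. We do not know whether the exception $(n,r)=(3,3)$ in Theorem \ref{thm1} is needed.

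Several ideas come from earlier work. Theorem \ref{thm2} follows the strategy of Du and Xie \cite{DX}, who combine an obstruction that survives small deformations with the Zariski openness of ampleness; Liu and Wan \cite{LW} adapted it to norms. Their obstructions are found on split bundles, and ours on the bundles of Schwarzenberger \cite{Sch}. Realizing a fractional twist on a finite cover goes back to \cite{BG}. Taking traces of metrics under such covers, passing to a singular limit, and applying the maximum principle on line subbundles are all used in \cite{OA}, and Lemma \ref{compact} is a variant of the limiting argument there.

Section \ref{sec2} fixes terminology. In Section \ref{sec3} we prove the three results above, assuming two propositions on deformations. These are proved in Sections \ref{sec4} and \ref{sec5}.

\section{Plurisubharmonic Finsler metrics}\label{sec2}

\subsection{Finsler metrics}

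We work with squared lengths. A \emph{Finsler metric} on a holomorphic vector bundle $V$ is a function $u:V\to[0,\infty)$, smooth and positive outside the zero section, with $u(\lambda v)=|\lambda|^2u(v)$. It is \emph{convex} if $\sqrt u$ is a norm on each fiber. It is \emph{strongly pseudoconvex}, respectively \emph{strongly convex}, if its complex, respectively real, Hessian along the fibers is positive definite outside the zero section. The Kobayashi curvature of a strongly pseudoconvex metric is
\[
-\frac{\sqrt{-1}}{u}\sum_{\alpha,\beta}\Big(u_{\alpha\bar\beta}-\sum_{i,j}u_{\alpha\bar j}u^{\bar j i}u_{i\bar\beta}\Big)dz_\alpha\wedge d\bar z_\beta,
\]
where Greek indices refer to the base and Latin indices to the fiber. Tensoring with a Hermitian line bundle adds the curvature of that line bundle.

We abbreviate plurisubharmonic to psh. We call a Finsler metric \emph{admissible} if it is strongly convex, and strictly psh outside the zero section. The following is proved in \cite[Section 3]{Wu}; part (1) rests on the duality of Sommese \cite{So} and Demailly \cite[Theorem 2.5]{De}.

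\begin{lemma}\label{wu}
\textup{(1)} If $E^*$ has an admissible metric, then $E$ has a convex and strongly pseudoconvex Finsler metric with positive Kobayashi curvature.

\textup{(2)} If $E$ is Kobayashi positive, then $H_k$ in \textup{(\ref{L2})} is Griffiths negative for suitable $h$, $\omega_z$ and all large $k$, and $E^*$ has a convex psh Finsler metric.
\end{lemma}

\subsection{Singular metrics and families}

We need two convex cones of functions $u:V\to[0,\infty)$. The cone $\mathcal P_k(V)$ consists of those whose restriction to every fiber is a homogeneous polynomial of bidegree $(k,k)$ in $(v,\bar v)$. The cone $\mathcal C(V)$ consists of those whose restriction to every fiber is the square of a seminorm; for this cone, and for Finsler metrics, we put $k=1$. A Griffiths semipositive metric on $S^kE$, with dual metric $H$, gives the psh function $H(v^k,v^k)$ in $\mathcal P_k(E^*)$, which is positive outside the zero section.

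Let $\omega$ be a K\"ahler form and $\varepsilon\geq0$. We say that $u$ is \emph{$\varepsilon\omega$-psh} if $e^{k\varepsilon\varphi}u$ is psh whenever $\ddb\varphi=\omega$ on an open subset of $X$. By homogeneity, the choice of the local potential $\varphi$ does not matter. Also by homogeneity, $u$ is psh if and only if $\log u$ is.

A \emph{family} $\{V_t\}$ is a holomorphic vector bundle on the product of $X$ with a disc around $0\in\C$. We identify all $V_t$ with $V=V_0$ as smooth bundles, smoothly in $t$, and we fix a Hermitian metric $|\cdot|$ on $V$. Over a small open set $\Omega\subset X$ there are holomorphic isomorphisms $g_t:V_0|_\Omega\to V_t|_\Omega$, smooth in $t$, with $g_0$ the identity. For real $t$, we write
\begin{equation}\label{gt}
g_t=1+tb+O(t^2),\qquad a=\db b .
\end{equation}
Two choices of $b$ differ by a holomorphic endomorphism, so $a$ is a global $\db$-closed $(0,1)$-form with values in $\End V$. Up to sign, it represents the Kodaira--Spencer class. Changing the smooth identification changes $a$ by an arbitrary exact form. If $H^2(X,\End V)=0$, then deformations of $V$ are unobstructed (see \cite[Chapter VII]{Ko2}), so every closed $a$ arises from a family.

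\begin{lemma}\label{compact}
Let $t_m\to0$ and $\varepsilon_m\to0$, and let $u_m$ be an $\varepsilon_m\omega$-psh function on $V_{t_m}$ with $\max_{|v|=1}u_m=1$. Suppose that all $u_m$ lie in $\mathcal P_k$, or that all lie in $\mathcal C$. Then a subsequence converges in $L^1_{\rm loc}(V)$ to a psh function $u\not\equiv0$ on $V_0$ that lies in the same cone.
\end{lemma}

\begin{proof}
The functions
\begin{equation}\label{wm}
w_m=e^{k\varepsilon_m\varphi}\,u_m\circ g_{t_m}
\end{equation}
are psh and locally uniformly bounded on $V_0|_\Omega$. Bounded subsets of either cone are equicontinuous along the fibers, so $w_m-u_m\to0$ locally uniformly. Hence a subsequence of $u_m$ converges in $L^1_{\rm loc}$ to a psh function $u$. By Hartogs' lemma, $\max_{|v|=1}u\geq1$.

Trivialize $V_0|_\Omega$ holomorphically, with fiber coordinate $\zeta$. The average of $w_m(\cdot,\zeta)$ over a ball centered at $z\in\Omega$ is a function of $\zeta$ in the given cone. By equicontinuity, these averages converge locally uniformly along a subsequence, to a psh function in the cone. The limit equals the corresponding average of $u$ almost everywhere, hence everywhere, both being psh. As the ball shrinks, the averages of $u$ decrease to $u(z,\cdot)$. So $u(z,\cdot)$ lies in the cone for every $z$.
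\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor}}\label{sec3}

Theorem \ref{thm1} depends on the following two statements. On $\PP^2$ we take $\omega=\ddb\log|z|^2$.

\begin{proposition}\label{upper}
Let $\{V_t\}$ be a family on a projective manifold with K\"ahler form $\omega$, and assume that $V_0^*$ is globally generated. Let $\delta>0$. For all sufficiently small $t>0$, the bundle $V_t$ has a strongly convex $\delta t\omega$-psh Finsler metric.
\end{proposition}

\begin{proposition}\label{lower}
There is a family $\{V_t\}$ of rank two bundles on $\PP^2$, with $V_0^*$ globally generated, that has the following property. For each $k\geq1$ there is $c>0$ such that, for all sufficiently small $t>0$, the only $ct\omega$-psh function in $\mathcal P_k(V_t)$ is zero.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix a very ample line bundle $A$ on $X$, and a flag of smooth hyperplane sections $S=X_2\subset X_3\subset\dots\subset X_n=X$. We first construct a rank two bundle $W$ on the surface $S$ which has an admissible metric, and for which $\mathcal P_j(W)$ contains no nonzero continuous psh function when $j\leq k$. By taking powers, it is enough to check the latter for $\mathcal P_K(W)$, where $K=k!$.

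Let $\{V_t\}$ and $c$ be given by Proposition \ref{lower} for the degree $K$. Take a large integer $N$ and put $t=1/(cN)$. Then $\mathcal P_K(V_t)$ contains no nonzero $\frac1N\omega$-psh function. By Proposition \ref{upper} with $\delta=c/2$, the bundle $V_t$ has a strongly convex $\frac1{2N}\omega$-psh metric $u$. Three general sections of $A^N$ define a finite map $\pi:S\to\PP^2$ with $\pi^*O(1)=A^N$. Put
\[
W=\pi^*V_t\otimes A^{-1}.
\]
Choose Hermitian metrics $h_0$ and $h_1$ on $A^{-1}|_S$ such that, for every local holomorphic frame $e$, the function $\log h_0(e)$ is strictly psh and $\ddb\log h_1(e)=\frac1N\pi^*\omega$. Define
\[
u'(v\otimes e)=u(v)\,h_1(e)^{1/2}\,h_0(e)^{1/2}.
\]
This is a strongly convex metric on $W$. Since $u(v)h_1(e)^{1/2}$ is psh, $\ddb\log u'\geq\frac12\ddb\log h_0(e)$. So the Levi form of $u'$ is positive on vectors that are not tangent to a fiber, and by strong convexity it is positive on the other nonzero vectors. Thus $u'$ is admissible.

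Now let $w\in\mathcal P_K(W)$ be continuous and psh. Counting multiplicities, set
\[
\tilde w(z,v)=\sum_{y\in\pi^{-1}(z)}\frac{w(v\otimes e(y))}{h_1(e(y))^K}.
\]
The terms do not depend on the frames $e$, and $\tilde w$ is a continuous element of $\mathcal P_K(V_t)$. If $\ddb\varphi=\omega$, then $\frac1N\varphi\circ\pi-\log h_1(e)$ is pluriharmonic. Hence $e^{K\varphi/N}\tilde w$ is psh outside the branch locus, and by continuity everywhere. It follows that $\tilde w=0$, so $w=0$.

It now suffices to find a bundle $V$ of rank $r$ on $X$ which has an admissible metric and contains $W$ as a subbundle over $S$. Indeed, $E=V^*$ then satisfies (a) by Lemma \ref{wu}. It satisfies (b) because a Griffiths semipositive metric on $S^jE$ would give a nonzero continuous psh function in $\mathcal P_j(W)$.

We climb the flag by elementary transformations. Suppose that $V'$ is a bundle on $Y=X_{l-1}$ with an admissible metric. Choose a bundle $H=(A^{-m})^{\oplus R}$ on $X_l$, with $m\geq1$, that surjects onto the sheaf $V'\otimes O_Y(Y)$. Let $\iota:V\to H$ be the kernel. It is locally free, and if $y$ is a local equation of $Y$, then $\iota(\zeta',\zeta'')=(y\zeta',\zeta'')$ in suitable frames. The kernel of $\iota|_Y$ is the subbundle $\{\zeta''=0\}$, which is isomorphic to $\mathrm{Tor}_1(V'\otimes O_Y(Y),O_Y)=V'$. By Lemma \ref{extend} below, $V$ has an admissible metric. Starting from $W$, we obtain a bundle $V$ on $X$ as required, except for its rank.

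To raise the rank by one, apply Lemma \ref{extend} to the projection $V\oplus A^{-1}\to A^{-1}$. This finishes the proof for $n=2$. For $n\geq3$ it remains to lower the rank $R$ of $V$ by one whenever $R>\max\{n,4\}$. Let $\mathcal K$ be the kernel of the surjection from $V^*$ to the sheaf $W^*$ on $S$, and choose $m$ such that $\mathcal K\otimes A^m$ is globally generated. The values of its sections in a fiber of $V^*\otimes A^m$ span a space of dimension $R>n$ at points outside $S$, and of dimension $R-2>2$ at points of $S$. Hence a general one vanishes nowhere as a section of $V^*\otimes A^m$. Its annihilator in $V$ is a subbundle of rank $R-1$, which contains $W$ and inherits an admissible metric.
\end{proof}

\begin{lemma}\label{extend}
Let $Y\subset X$ be a closed submanifold, possibly $X$ itself, and let $V'$ be a subbundle of $V|_Y$. Let $\iota:V\to H$ be a holomorphic map to a Griffiths negative bundle. Assume that, outside the zero section of $V$, the map $v\mapsto\iota v$ vanishes exactly on $V'$, and that its derivative there has kernel $TV'$. If $V'$ has an admissible metric, then so does $V$.
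\end{lemma}

\begin{proof}
We first extend the given metric $u'$ to a strongly convex metric $u$ on $V$. Split $V|_Y=V'\oplus V''$ smoothly, and put
\[
u_1=u'(v')+|v''|^2,\qquad u_2=\gamma|v'|^2+4|v''|^2,
\]
where $\gamma>0$ satisfies $4\gamma|v'|^2\leq u'(v')$. Let $\rho$ be a smooth probability density on $\mathbb R$ with mean $1$ and support in $[3/4,5/4]$, and let
\[
M(x_1,x_2)=\iint\max\{s_1x_1,s_2x_2\}\rho(s_1)\rho(s_2)\,ds_1ds_2 .
\]
On $(0,\infty)^2$ this function is smooth, convex, nondecreasing and homogeneous of degree one. It equals the larger argument when that is at least twice the smaller. So $M(u_1,u_2)$ equals $u_2$ near $V''\setminus0$, is a strongly convex metric on $V|_Y$, and restricts to $u'$ on $V'$. A partition of unity on $X$ extends it to $u$.

The function $q=|\iota v|_H^2$ is psh and convex on the fibers. Let $\xi\neq0$ be a null vector of its Levi form at a point $v\neq0$. If $\iota v\neq0$, then $d\iota(\xi)=0$, because $|\cdot|^2_H$ is strictly psh outside the zero section. In that case $\xi$ is tangent to a fiber. If $\iota v=0$, then $\xi$ is tangent to $V'$. In both cases the Levi form of $u$ is positive on $\xi$. By compactness and homogeneity, $u+Cq$ is admissible for large $C$.
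\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $d=3n-2$. For linear maps $M_0,\dots,M_n:\C^{d+n}\to\C^d$, consider
\[
V_M=\Big\{(z,v)\in\PP^n\times\C^{d+n}:\sum_jz_jM_jv=0\Big\}.
\]
This is a bundle of rank $n$ when $\sum z_jM_j$ is onto for all $z\neq0$. That condition is Zariski open in $M$. It holds for the tuple $M^0$ given by $M^0_jv=(v_j,\dots,v_{j+d-1})$, where $v=(v_0,\dots,v_{d+n-1})$, since $\sum z_jM_j^0$ is the transpose of multiplication by the polynomial $\sum z_jx^j$.

For fixed $v\neq0$, the condition that the matrix $(M_0v,\dots,M_nv)$ have rank less than $n$ has codimension $2(d-n+1)$ in $M$, and this exceeds $d+n-1$. So for a general tuple $M^1$, each $v\neq0$ lies in at most one fiber of $V_{M^1}$. Then $P(V_{M^1})\to\PP^{d+n-1}$ is finite, and $V_{M^1}^*$ is ample.

Let $V_t=V_{(1-t)M^0+tM^1}$, which is a bundle for all but finitely many $t\in\C$. Let $A$ be very ample on $X$, take a finite map $\pi:X\to\PP^n$ with $\pi^*O(1)=A^N$, and put
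\[
E_t=\pi^*V_t^*\otimes A^{-2}.
\]
If $N$ is large, then $V_1^*$ stays ample after the $\mathbb Q$-twist by $-\frac2NO(1)$, so $E_1$ is ample. Therefore $E_t$ is ample for all but finitely many $t$ (see \cite[Theorem 1.2.17 and Section 6.2]{La}).

We claim that every psh function $u\in\mathcal C(\pi^*V_0\otimes A)$ is zero. For $x\in\C$, the vector $v(x)=(1,x,\dots,x^{d+n-1})$ lies in the fibers of $V_0$ over the hyperplane $\Lambda_x=\{\sum z_jx^j=0\}$. For $s\in H^0(X,A)$, the function $u(v(x)\otimes s)$ is psh on $\pi^{-1}(\Lambda_x)$, hence constant on each irreducible component. Each component has positive dimension and so contains a zero of $s$. Thus $u$ vanishes on $v(x)\otimes A$ over $\pi^{-1}(\Lambda_x)$. For general $z$, the polynomial $\sum z_jx^j$ has $n$ distinct roots, and the corresponding vectors $v(x)$ form a basis of the fiber of $V_0$. A seminorm that vanishes on a basis is zero. So $u=0$ almost everywhere, which proves the claim.

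By Lemma \ref{compact}, the claim also holds for $\pi^*V_t\otimes A=(E_t\otimes A)^*$ when $t$ is small. Choose such a $t$ for which $E_t$ is ample, and let $E=E_t\oplus A^{\oplus(r-n)}$. If $E$ had a metric with semipositive Kobayashi curvature, then $E\otimes A$ would be Kobayashi positive. By Lemma \ref{wu}, its dual would have a convex psh metric. Restricting this metric to $(E_t\otimes A)^*$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
On a curve, ample bundles are Griffiths positive \cite{Um,CF}, so (1) and (2) follow from (\ref{chain}). If $n\geq2$, then (1) fails by Theorem \ref{thm1} and (2) fails by Theorem \ref{thm2}.
\end{proof}

\section{Convex metrics under deformation}\label{sec4}

In this section we prove Proposition \ref{upper}. The fibers along which we must correct the metric may be singular. We handle them by the gluing method of Demailly and P\u aun \cite[Proposition 3.3]{DP}.

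\begin{lemma}\label{glue}
Let $Y$ be a projective manifold with K\"ahler form $\omega_Y$, and let $Z\subset Y$ be an analytic subset. Let $\lambda$ be a smooth $(0,1)$-form on $Y$ whose pull-back is $\db$-closed under every holomorphic map from a manifold into $Z$. Put $\beta=i\partial\lambda+\overline{i\partial\lambda}$. For every $\delta>0$ there is a real $\psi\in C^\infty(Y)$ such that $\delta\omega_Y+\beta+\ddb\psi$ is positive on $T_yY$ for all $y\in Z$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$, starting with the empty set. Let $Z'$ be the singular locus of $Z$. The induction hypothesis gives a function $\psi'$ for which the form is positive on the closure of a neighborhood $O$ of $Z'$.

Take a projective resolution of $Z$ that is an isomorphism over $Z\setminus Z'$. By Hodge theory, the pull-back of $\lambda$ is $\bar\theta-\db\phi$, with $\theta$ a closed holomorphic form and $\phi$ smooth. So $g=2\re\phi$ is a bounded smooth function on $Z\setminus Z'$ with $\beta+\ddb g=0$ there. Let $s_j$ be sections of a Hermitian line bundle on $Y$ whose common zero set is $Z'$. For small $\tau>0$, the function
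\[
g'=g+\tau\log\sum_j|s_j|^2
\]
satisfies $\delta\omega_Y+\beta+\ddb g'>0$ on the manifold $Z\setminus Z'$, and it tends to $-\infty$ at $Z'$.

On $Z\cap O$, replace $g'$ by a regularized maximum of $g'$ and $\psi'-C$. If $C$ is large, the result equals $g'$ near $Z\cap\partial O$, and it equals $\psi'-C$ near $Z'$. Extend it to $\psi_1\in C^\infty(Y)$, equal to $\psi'-C$ near $Z'$. Then $\delta\omega_Y+\beta+\ddb\psi_1$ is positive on $T_yY$ for $y$ near $Z'$, and on $T_yZ$ for all $y\in Z\setminus Z'$.

Finally, let $s'_j$ be sections of a Hermitian line bundle that generate the ideal of $Z$. The Levi form of $\sum|s'_j|^2$ is semipositive at all points of $Z$, and its kernel at a regular point is $T_yZ$. Adding a large multiple of this function to $\psi_1$ gives $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Embed $V=V_0$ in a trivial bundle $X\times\C^d$, and use the standard inner product. Let $p:Y=P(V)\to X$ and $\Phi:Y\to\PP^{d-1}$ be the projections. Then $\ddb\log|v|^2=\Phi^*\omega_{FS}$, and $\omega_Y=p^*\omega+\Phi^*\omega_{FS}$ is a K\"ahler form. With $a$ and $b$ as in (\ref{gt}), put
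\[
\lambda=\frac{\langle av,v\rangle}{|v|^2},\qquad
\beta=i\partial\lambda+\overline{i\partial\lambda},\qquad
\sigma=\frac{\langle bv,v\rangle}{|v|^2}.
\]
The forms $\lambda$ and $\beta$ are defined on $Y$, and the function $\sigma$ on $p^{-1}(\Omega)$. In an affine chart of $\PP^{d-1}$ we may regard $v$ as a holomorphic function, and then
\[
\db\sigma=\lambda+\sum_j(bv)_j\,\Phi^*\db\big(\bar v_j/|v|^2\big).
\]
Two facts follow. First, $\lambda$ satisfies the hypothesis of Lemma \ref{glue} for each fiber $Z$ of $\Phi$. Second, $\ddb(2\re\sigma)$ and $\beta$ have the same restriction to $\ker d\Phi$.

Since $\Phi$ is proper, Lemma \ref{glue} gives a finite open cover $\{B_l\}$ of $\PP^{d-1}$ and functions $\psi_l$ with $\delta\omega_Y+\beta+\ddb\psi_l>0$ on $\Phi^{-1}(B_l)$. Take a subordinate partition of unity $\{\rho_l\}$, and set $\psi=\sum(\rho_l\circ\Phi)\psi_l$. The terms of $\ddb\psi$ that involve derivatives of $\rho_l\circ\Phi$ vanish on $\ker d\Phi$, and so does $\Phi^*\omega_{FS}$. Therefore
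\begin{equation}\label{kernel}
\delta\,p^*\omega+\ddb(\psi+2\re\sigma)>0\quad\text{on }\ker d\Phi .
\end{equation}

Give $V_t$ the metric $u_t=|v|^2e^{t\psi}$. It is strongly convex for small $t$. If $\ddb\varphi=\omega$ on $\Omega$, then on $p^{-1}(\Omega)$ we have
\[
\ddb\log\big(e^{\delta t\varphi}u_t\circ g_t\big)
=\Phi^*\omega_{FS}+t\big(\delta\,p^*\omega+\ddb(\psi+2\re\sigma)\big)+O(t^2).
\]
The first term is semipositive, with kernel $\ker d\Phi$. By (\ref{kernel}), on any compact set the first two terms together are at least $c't\,\omega_Y$, for some $c'>0$ and all small $t>0$. This absorbs the error term. Covering $X$ by finitely many compact subsets of such sets $\Omega$, we conclude that $u_t$ is $\delta t\omega$-psh for small $t>0$.
\end{proof}

\section{Polynomial metrics under deformation}\label{sec5}

It remains to prove Proposition \ref{lower}. For $v\in\C^3$ put $f_v(z)=v_0z_0^4+v_1z_1^4+v_2z_2^4$, and let
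\[
V=\{(z,v)\in\PP^2\times\C^3:f_v(z)=0\}.
\]
Thus $0\to V\to O^3\to O(4)\to0$ is exact, and $V^*$ is globally generated. The dual sequence gives $H^2(V^*)=0$ and $H^1(V^*(4))=0$. Tensoring the first sequence with $V^*$, we get $H^2(\End V)=0$.

For $v\neq0$, the curve $Z_v=\{f_v=0\}$ is connected, and we identify it with $Z_v\times\{v\}\subset V$. If $v$ lies in $\TT=(\C^*)^3$, then $Z_v$ is a smooth quartic. Its holomorphic $1$-forms have the basis
\[
\theta_{j,v}=\operatorname{Res}\frac{z_j\nu}{f_v}\quad(j=0,1,2),\qquad
\nu=z_0\,dz_1\wedge dz_2-z_1\,dz_0\wedge dz_2+z_2\,dz_0\wedge dz_1 .
\]
The substitution $z_i=s_iy_i$, where $s_i^{-4}=v_i$, identifies $Z_v$ with the Fermat quartic $Z=Z_{(1,1,1)}$. It multiplies $z_j\nu$ by $s_js_0s_1s_2$, so
\begin{equation}\label{norm}
\int_{Z_v}\bar\theta_{j,v}\wedge\theta_{j,v}=C_j\,|v_jv_0v_1v_2|^{-1/2},\qquad C_j\neq0 .
\end{equation}
The fractional exponent in (\ref{norm}) is the source of the obstruction. The same substitution shows that, locally over $\TT$, the open set $V^\circ=\{(z,v)\in V:v\in\TT\}$ is a product with fiber $Z$.

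Let $\Gamma$ be the group of diagonal matrices $\gamma=(\gamma_0,\gamma_1,\gamma_2)$ with $\gamma_i^4=1$. It acts on $V$ by $(z,v)\mapsto(\gamma z,v)$ and preserves each $Z_v$. We have
\[
\gamma^*\theta_{j,v}=\chi_j(\gamma)\theta_{j,v},\qquad \chi_j(\gamma)=\gamma_j\gamma_0\gamma_1\gamma_2 .
\]
The six characters $\chi_j,\bar\chi_j$ are distinct and nontrivial. The operator $\Pi_j=|\Gamma|^{-1}\sum_\gamma\chi_j(\gamma)\gamma^*$ projects onto functions or forms of character $\bar\chi_j$. Let $e_0,e_1,e_2$ be the standard basis of $\C^3$.

\begin{lemma}\label{forms}
For each $j$ there is a smooth $\db$-closed $(0,1)$-form $a_j$ with values in $\End V$, of character $\bar\chi_j$, such that
\[
\int_{Z_v}a_jv\wedge\theta_{j,v}=e_j\qquad\text{for all }v\in\TT .
\]
\end{lemma}

\begin{proof}
Choose a smooth $(0,2)$-form $\mu$ with values in $O(-4)$ such that $\int_{\PP^2}\mu\wedge z_j\nu\neq0$. Since $H^2(O)=0$, we can write $z_i^4\mu=\db\eta_i$. Put $\eta(v)=\sum v_i\eta_i$, so that $\db\eta(v)=f_v\mu$. Then $\eta$ restricts to a $\db$-closed form with values in $V^*$. Stokes' theorem, applied to $\eta(v)\wedge z_j\nu/f_v$ outside a tube around $Z_v$, shows that $\int_{Z_v}\eta(v)\wedge\theta_{j,v}$ is a fixed nonzero multiple of $\int_{\PP^2}\mu\wedge z_j\nu$. After rescaling $\mu$, it equals $1$ for all $v\in\TT$.

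Since $H^1(V^*(4))=0$, we have $z_j^4\eta=\db\kappa$ for a smooth bundle map $\kappa:V\to O(4)$. Lift $\kappa$ to a smooth bundle map $\tilde\kappa:V\to O^3$. The closed form $\eta\,e_j-\db\tilde\kappa$ is annihilated by $O^3\to O(4)$, so it has values in $\End V$. It has the required integral, because $(\db\tilde\kappa)v$ is exact on $Z_v$. Applying $\Pi_j$ does not change the integral, and gives $a_j$.
\end{proof}

\begin{lemma}\label{stable}
Let $Z$ be a compact connected Riemann surface with a smooth area form, and let $\{D_\alpha\}$ be a finite open cover. There is a constant $C$ with the following property. If $h\in L^1(Z)$ and $r_\alpha\in L^1(D_\alpha)$ are real, and each $h+r_\alpha$ is subharmonic on $D_\alpha$, then
\[
\|h-\langle h\rangle\|_{L^1(Z)}\leq C\sum_\alpha\|r_\alpha\|_{L^1(D_\alpha)},
\]
where $\langle h\rangle$ is the mean of $h$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of functions $h$ with mean $0$ and norm $1$ for which all $r_\alpha$ tend to $0$ in $L^1$. Subharmonic functions that are bounded in $L^1$ are relatively compact in $L^1_{\rm loc}$. So a subsequence of the $h$ converges in $L^1(Z)$ to a subharmonic function with mean $0$ and norm $1$. This is impossible, since such a function is constant.
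\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
Take a family $\{V_t\}$ with $V_0=V$ for which the form $a$ in (\ref{gt}) is $a_0+a_1+a_2$. Suppose that the assertion fails for some $k$. Then there are $t_m\downarrow0$, numbers $\varepsilon_m=o(t_m)$, and $\varepsilon_m\omega$-psh functions $u_m\in\mathcal P_k(V_{t_m})$ with $\max_{|v|=1}u_m=1$.

\emph{The limit.} By Lemma \ref{compact}, we may assume that $u_m$ converges in $L^1_{\rm loc}$ to a nonzero psh function $u\in\mathcal P_k(V)$. By the maximum principle, $u$ is constant on each $Z_v$, so $u(z,v)=U(v)$ for a function $U$ on $\C^3$. Every complex plane through $0$ in $\C^3$ is a fiber $V_z$. Hence $U$ is a polynomial of degree at most $2k$ on every real affine line, and so $U$ is a polynomial. It is nonzero and has bidegree $(k,k)$.

Let $\ell=\sum_j(\partial U/\partial v_j)\,dv_j$, and let $\ell_m$ be the $(1,0)$-differential of $u_m$ along the fibers of $V$. The coefficients of the polynomials $u_m$ are uniformly bounded and converge in $L^1$ on the base. So $\ell_m(bv)\to\ell(bv)$ in $L^1_{\rm loc}(V|_\Omega)$. Moreover, Taylor's formula in the fibers shows that the psh functions (\ref{wm}) satisfy
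\begin{equation}\label{taylor}
\frac{w_m}{t_m}=\frac{u_m}{t_m}+2\re\ell_m(bv)+o(1),
\end{equation}
locally uniformly on $V|_\Omega$.

\emph{The first order term.} For $v\in\TT$, the covector $\ell$ is constant along $Z_v$, and $\ell(a_jv)$ is a $(0,1)$-form on $Z_v$ of character $\bar\chi_j$. Its Hodge decomposition therefore reads
\begin{equation}\label{hodge}
\ell(a_jv)=B_j(v)\,\bar\theta_{j,v}-\db\phi_j\qquad\text{on }Z_v,
\end{equation}
with $B_j(v)\in\C$ and with a unique function $\phi_j$ of character $\bar\chi_j$. By the local product structure, $\phi_j$ is smooth on $V^\circ$. Put $\psi=\sum_j(\phi_j+\bar\phi_j)$. As $\db b=a$, equation (\ref{hodge}) shows that $\psi+2\re\ell(bv)$ is harmonic on $Z_v\cap\Omega$.

Let $h_m=u_m/t_m-\psi$. Subtracting this harmonic function from (\ref{taylor}), we see that $h_m+r_m$ is subharmonic on $Z_v\cap\Omega$, where
\[
r_m=2\re(\ell_m-\ell)(bv)+o(1)\longrightarrow0\quad\text{in }L^1_{\rm loc}(V|_\Omega).
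\]
Over a small ball $B\subset\TT$, identify $V^\circ$ with $Z\times B$. Cover $Z$ by finitely many discs $D_\alpha$ such that each $D_\alpha\times B$ is relatively compact in some $V|_\Omega$. Apply Lemma \ref{stable} for each $v\in B$, and integrate over $B$. We find that $h_m$, minus a function of $v$ alone, tends to $0$ in $L^1(Z\times B)$. The operator $\Pi_j$ annihilates functions of $v$ alone. Since the six characters are distinct, $\Pi_j\psi=\phi_j$. Hence
\begin{equation}\label{limit}
t_m^{-1}\,\Pi_ju_m\longrightarrow\phi_j\quad\text{in }L^1_{\rm loc}(V^\circ).
\end{equation}

\emph{The contradiction.} Work over the set where $z_0=1$ and $z_1z_2\neq0$, and use $(z_1,z_2,v_1,v_2)$ as coordinates on $V$. Each $\Pi_ju_m$ is a polynomial of bidegree $(k,k)$ in $(v_1,v_2)$. By (\ref{limit}) and continuity, so is $\phi_j$ on every $V_z\cap\TT$. Its coefficients are smooth in $z$, by interpolation at finitely many points. The vector field
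\[
\xi=4v_2z_2^3\frac{\partial}{\partial z_1}-4v_1z_1^3\frac{\partial}{\partial z_2}
\]
is tangent to the curves $Z_v$, and $\theta_{j,v}(\xi)=\pm z_j$. Evaluating (\ref{hodge}) on $\bar\xi$ gives
\[
\pm\bar z_j\,B_j(v)=\ell\big(a_j(\bar\xi)v\big)+\bar\xi\phi_j .
\]
For fixed $z$, the right side is a polynomial in $v_1,v_2,\bar v_1,\bar v_2$. So $B_j$ agrees with a polynomial on $V_z\cap\TT$.

On the other hand, wedge (\ref{hodge}) with $\theta_{j,v}$ and integrate over $Z_v$. By Lemma \ref{forms} and (\ref{norm}),
\begin{equation}\label{Bj}
B_j(v)=C_j^{-1}\,|v_jv_0v_1v_2|^{1/2}\,\frac{\partial U}{\partial v_j}(v).
\end{equation}
Suppose that $\partial U/\partial v_j$ does not vanish at some $v''\in\TT$. Choose $z\in Z_{v''}$ with $z_0z_1z_2\neq0$, and an index $i\neq j$. The plane $V_z$ contains a vector $v'$ with $v'_i=0$ whose other two coordinates are nonzero. Consider the real line $v(s)=v'+s(v''-v')$ in $V_z$. By (\ref{Bj}), for small $s>0$ the function $B_j(v(s))$ is $s^{1/2}$ times a function that is real analytic near $s=0$ and not identically zero. It cannot agree with a polynomial.

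Therefore $\partial U/\partial v_j\equiv0$ for $j=0,1,2$. Euler's identity gives $kU=\sum v_j\,\partial U/\partial v_j=0$, which contradicts $U\not\equiv0$.
\end{proof}

\begin{thebibliography}{FLW}

\bibitem[BG]{BG} S. Bloch and D. Gieseker, \emph{The positivity of the Chern classes of an ample vector bundle}, Invent. Math. \textbf{12} (1971), 112--117.

\bibitem[CF]{CF} F. Campana and H. Flenner, \emph{A characterization of ample vector bundles on a curve}, Math. Ann. \textbf{287} (1990), 571--575.

\bibitem[De]{De} J.-P. Demailly, \emph{Pseudoconvex-concave duality and regularization of currents}, Several complex variables, MSRI Publ. \textbf{37}, Cambridge Univ. Press, 1999, 233--271.

\bibitem[DP]{DP} J.-P. Demailly and M. P\u aun, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem[DX]{DX} Y.-H. Du and S.-Y. Xie, \emph{Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.

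\bibitem[FLW]{FLW} H. Feng, K. Liu and X. Wan, \emph{Complex Finsler vector bundles with positive Kobayashi curvature}, arXiv:1811.08617.

\bibitem[Gr]{Gr} P. Griffiths, \emph{Hermitian differential geometry, Chern classes, and positive vector bundles}, Global Analysis, Univ. Tokyo Press, 1969, 185--251.

\bibitem[Ko1]{Ko} S. Kobayashi, \emph{Negative vector bundles and complex Finsler structures}, Nagoya Math. J. \textbf{57} (1975), 153--166.

\bibitem[Ko2]{Ko2} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton Univ. Press, 1987.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LW]{LW} K. Liu and X. Wan, \emph{Stable ample vector bundles without semipositive Kobayashi curvature}, arXiv:2609.37309.

\bibitem[OA]{OA} OpenAI, \emph{Ample rank-two bundles on the quadric surface without Griffiths-positive metrics}, preprint, September 2026, github.com/openai/math.

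\bibitem[Sch]{Sch} R. L. E. Schwarzenberger, \emph{Vector bundles on the projective plane}, Proc. London Math. Soc. \textbf{11} (1961), 623--640.

\bibitem[So]{So} A. J. Sommese, \emph{Concavity theorems}, Math. Ann. \textbf{235} (1978), 37--53.

\bibitem[Um]{Um} H. Umemura, \emph{Some results in the theory of vector bundles}, Nagoya Math. J. \textbf{52} (1973), 97--128.

\bibitem[Wu1]{Wu} K.-R. Wu, \emph{Positively curved Finsler metrics on vector bundles}, arXiv:2107.00538.

\bibitem[Wu2]{Wu3} K.-R. Wu, \emph{Positively curved Finsler metrics on vector bundles III}, arXiv:2312.16848.

\end{thebibliography}

\end{document}
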